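\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Successive Halving is Instance Optimal for Finding a Good Arm,\\
Up to a Tight Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When searching for a good arm of a stochastic bandit, how much does it help to know the distribution of the arm means in advance? The answer was known, up to logarithmic factors, for the single best arm and for special distributions such as two-point and polynomial ones. We settle the question for arbitrary distributions.

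Let the means be drawn from any reservoir, and let the rewards come from any one-parameter natural exponential family. We prove that one run of Successive Halving, with at most $4T(\log_2T+4)$ pulls, returns an arm whose mean \emph{stochastically dominates} the mean returned by every algorithm with $T$ pulls, including algorithms that know the reservoir. There is no error term, so the guarantee covers every accuracy, every confidence level and the expected simple regret at once. For finitely many Gaussian arms, against algorithms that know the means up to a permutation, we obtain the same $O(\log T)$ overhead with an arbitrarily small constant loss in the failure probability. In both models we show that every algorithm must pay an overhead of $\Omega(\log T)$.

The proof carries over to bandits the normal form and coupling that Ben-Eliezer, Grossman, Rozho\v{n} and T\v{e}tek developed for collision detection.
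\end{abstract}

\section{Introduction}

Consider a large supply of coins with unknown biases, and a budget of $T$ tosses with which to pick a coin of high bias. We could toss many coins a few times each, or a few coins many times each, or adopt any adaptive compromise. This is pure exploration in a many-armed bandit: coins are \emph{arms}, tosses are \emph{pulls}, and biases are \emph{means}.

The right compromise depends on the population. If good arms are rare and stand out, one should move on quickly. If they are common and only slightly better than the rest, one should be patient. An algorithm that is told the population, but not which arm is which, can tune itself to it. How far behind is an algorithm that is told nothing?

Jamieson, Haas and Recht \cite{JHR16} answered this up to logarithmic factors for populations with two kinds of arms, and raised the problem of adapting to arbitrary ones. A natural candidate is the most aggressive form of Successive Halving \cite{KKS13}, which discards half of the arms after a single pull each. Hyperband \cite{LJDRT18} runs this form alongside more cautious ones, but in experiments the aggressive one is often the best \cite{LJDRT18,AJA18}. We prove that it is within a logarithmic factor of the optimum on every population, and that no algorithm has a smaller overhead, up to constants.

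\subsection{Instance optimality for good arms}

We consider two kinds of instances. A \emph{reservoir} is a distribution $\rho$ on means; there are infinitely many arms, and their means are independent draws from $\rho$. A \emph{finite instance} is a list $\mu=(\mu_1,\dots,\mu_n)$ of means, presented to the algorithm in uniformly random order.

An algorithm with \emph{budget} $T$ makes at most $T$ adaptive pulls and outputs an arm. For an instance $I$ and a threshold $z$, let
\[
 \err_A(I,z):=\Pr[\text{the arm output by $A$ on $I$ has mean less than $z$}].
\]
Suitable choices of $z$ express the goals of finding the best arm, an approximately best arm, or an arm in a top quantile. The integral of $\err_A(I,z)$ over $z$ below the largest mean is the expected simple regret.

\begin{definition}[Instance optimality]\label{def:io}
A family of algorithms $(U_T)_{T\ge1}$ is \emph{$\alpha(T)$-instance optimal} if $U_T$ has budget $\alpha(T)\cdot T$ and
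\[
 \err_{U_T}(I,z)\le\err_A(I,z)
\]
for every instance $I$, every threshold $z$ and every algorithm $A$ with budget $T$.
\end{definition}

The \emph{competitor} $A$ may depend on both $I$ and $z$, while $U_T$ depends on neither. For finite instances this is the unlabeled, or order-oblivious, comparison of \cite{ABC17,GKN20}. Averaging over orders, rather than taking the worst one, only helps the competitor.

\subsection{Our results}

For a power of two $K$, the algorithm $\SH_K$ draws $K$ arms and pulls each once. It then repeatedly keeps the better half and doubles the number of pulls per arm (Definition~\ref{def:sh}). It makes $K(\log K+1)/2$ pulls in total.

\begin{theorem}[Reservoirs]\label{thm:main}
Let the rewards come from a one-parameter natural exponential family, and let $K\ge4T$ be a power of two. For every reservoir $\rho$, every threshold $z$ and every algorithm $A$ with budget $T$,
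\[
 \err_{\SH_K}(\rho,z)\le\err_A(\rho,z).
\]
In particular, Successive Halving is $4(\log T+4)$-instance optimal on reservoirs.
\end{theorem}

The theorem covers Bernoulli, Poisson, exponential and fixed-variance Gaussian rewards. The algorithm need not know which family it faces.

On a finite instance, $\SH_K$ draws its $K$ arms uniformly with replacement and treats repeated draws as separate arms. Here we lose a little in the failure probability, but we assume no relation between $n$ and $T$.

\begin{theorem}[Finite instances]\label{thm:finite}
There is an absolute constant $C$ with the following property. Let the rewards be Gaussian with variance $1$, let $\varepsilon,\delta\in(0,1)$, and let $K\ge CT\varepsilon^{-3}\ln^3(2/(\varepsilon\delta))$ be a power of two. For every finite instance $\mu$, every threshold $z$ and every algorithm $A$ with budget $T$,
\[
 \err_{\SH_K}(\mu,z)\le(1+\varepsilon)\,\err_A(\mu,z)+\delta .
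\]
\end{theorem}

For fixed $\varepsilon$ and $\delta$ the overhead is again $O(\log T)$. For fixed $\varepsilon$ and $\delta=T^{-O(1)}$ it is polylogarithmic. The proof also identifies the best mean that a given budget can buy. Put $F(x):=\#\{j:\mu_j\ge x\}$ and, reading $0^{-2}$ as $\infty$,
\[
 H_T(x):=\frac1{F(x)}\sum_{j=1}^n\Bigl(1+\min\bigl\{T,\ (x-\mu_j)_+^{-2}\bigr\}\Bigr).
\]

\begin{corollary}\label{cor:level}
For a finite instance with unit-variance Gaussian rewards, let $x_T$ be the largest mean $x$ with $H_T(x)\le10^5\,T$. No algorithm with budget $T$ outputs a mean above $x_T$ with probability more than $1/10$. Successive Halving with $O(T\log(2T))$ pulls outputs a mean of at least $x_T-1/\sqrt T$ with probability at least $9/10$.
\end{corollary}

The logarithm is necessary, even with two kinds of arms and a large loss in probability.

\begin{theorem}[Tightness]\label{thm:lower}
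There is an absolute constant $c>0$ such that the following holds for every sufficiently large power of two $T$. For every algorithm $U$ with budget $cT\log T$, there is a two-point reservoir with unit-variance Gaussian rewards on which $U$ outputs the higher mean with probability at most $1/10$, while some algorithm with budget $T$ does so with probability at least $9/10$. The same holds for finite instances with $n=T^3$ arms.
\end{theorem}

\paragraph{Interpretation for Hyperband.}
In the setting of Theorem~\ref{thm:main}, the most aggressive bracket of Hyperband, given a logarithmic factor more pulls, is at least as good as any other bracket and any hand-tuned method. Some assumption on the rewards is needed for such a statement. If a single reward could encode the mean in its low-order digits, a competitor that knew the code would have an unbounded advantage. We make no claim about adversarial learning curves.

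\subsection{Technical overview}

Our starting point is the proof by Ben-Eliezer, Grossman, Rozho\v{n} and T\v{e}tek \cite{BGRT26} that collision detection is instance optimal up to a logarithm below the birthday threshold. They put the competitor in a normal form that serves older walks first. With $t$ queries, such a competitor can take only the first $t/2^i$ or so surviving walks to depth $2^i$. These walks form a \emph{box}. An algorithm that explores all the boxes, on the same random stream, sees whatever the competitor sees. We follow this plan with arms in place of walks.

\paragraph{The normal form.}
Open walks of equal length are interchangeable, but arms with different rewards are not, so the normal form needs a different proof. We first replace the hidden goal of a large mean by an observable one, a large total reward at a fixed depth. For such a goal, a product submartingale shows that the competitor may as well take the arms in order, apply one fixed stopping rule to each, and never go back. This costs a constant factor in the budget and an arbitrarily small amount of probability.

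\paragraph{Boxes and domination.}
The arms that this competitor pulls more than $2^i$ times fit in a box of size $O(T/2^i)$. Unlike in \cite{BGRT26}, the box depends on the competitor's rule, which we do not know. However, its membership is decided by the first $2^i$ rewards. Among all ways to fill boxes of the same sizes from that information, keeping the highest totals is best, for every monotone goal. Hence Successive Halving dominates the competitor without knowing its rule.

\paragraph{Finitely many arms.}
In a finite instance, rewards from one arm carry information about the others, and the normal form is unavailable. Instead we swap pairs of arms to show that, if the competitor can reach a level $x$, then few arms lie just below $x$, in a sense that adds up over all scales. From this we build an explicit stopping rule that fits in the boxes. The same comparison inequality gives the lower bound.

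\subsection{Related work}

\paragraph{Reservoirs.}
Two-point reservoirs are studied in \cite{CK14,JHR16}, and reservoirs with a gap below the best mean in \cite{HCMC21}. The parameter-free algorithms of \cite{JHR16,HCMC21} lose logarithmic factors; Theorem~\ref{thm:lower} shows that one such factor is unavoidable. Polynomial tails are treated in \cite{CV15,LJDRT18}, and quantile goals in \cite{GM16,AAKA18,GS23}. The analysis of Hyperband also gives upper bounds for general reservoirs, without matching lower bounds.

The closest work is a preprint of Aziz, Jamieson and Aslam \cite{AJA18}, which proposed aggressive halving for general reservoirs and announced necessary and sufficient budgets. To our knowledge it was withdrawn because of an error in a proof. The proposal is theirs, and we use none of its claims. We know of no earlier proof that one algorithm is within a polylogarithmic factor of the optimum on every reservoir.

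\paragraph{Finite instances.}
For the single best arm, the permutation lower bound of \cite{ABM10} is matched up to a logarithm \cite{ABM10,KKS13}, and a logarithmic price of adaptation appears in the error exponent \cite{CL16}. For $m$ good arms, with means in decreasing order, Katz-Samuels and Jamieson \cite{KJ20} prove a lower bound of order at most $\frac1m\sum_{i>m}(\mu_1-\mu_i)^{-2}$ in a stopping-time formulation. Their upper bound, and that of Zhao, Stephens, Szepesv\'ari and Jun \cite{ZSSJ23}, match it up to logarithms on natural families.

That lower bound does not describe every instance. Take one arm of mean $1$, split the rest evenly between means $1/2\pm\gamma$, and let $z=1/2$. The bound is then $O(1)$, whereas success probability $9/10$ requires order $\min\{n,\gamma^{-2}\}$ pulls. More recent elimination algorithms appear in \cite{HP26,KK26,LJB26}.

\paragraph{Instance optimality.}
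The notion originates in \cite{FLN03}. Its unlabeled form was developed for query problems in \cite{GKN20,BGN25}, and the all-scales algorithm analyzed in \cite{BGRT26} was proposed in \cite{BGN25}.

\paragraph{Sources of our tools.}
Restarting with a fixed rule minimizes \emph{expected} search time \cite{LSZ93,Str19}. Lemma~\ref{lem:normal} is a version for a hard budget, and its multiplicative potential is in the spirit of risk-sensitive bandits \cite{DPR07}. The optimality of keeping the leaders, when stage sizes are fixed, is classical in selection theory \cite{GMi84}; we prove the version we need. Stopping when either of two swapped arms has been pulled often is an idea from \cite{SJR17}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the model and the algorithm. Section~\ref{sec:normal} gives the normal form, and Section~\ref{sec:coupling} proves Theorem~\ref{thm:main}. Section~\ref{sec:finite} treats finite instances, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:open} lists open problems.

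\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $a\wedge b$ for $\min\{a,b\}$. Rewards have density $e^{\theta x-\psi(\theta)}$ with respect to a fixed nondegenerate measure on $\mathbb R$, where $\theta$ ranges over an open interval. The mean is strictly increasing in $\theta$, so a reservoir can also be viewed as a distribution on $\theta$.

\paragraph{Tapes and scores.}
In the reservoir model we generate everything in advance. Arm $a\in\{1,2,\dots\}$ receives a mean and then a \emph{tape} $X_{a,1},X_{a,2},\dots$ of independent rewards with that mean. A pull reads the next entry of a tape. The tapes are independent and identically distributed, and we call their sequence the \emph{stream}. Lower-numbered arms are \emph{older}. The \emph{score} of arm $a$ at depth $t$ is $S_a(t):=X_{a,1}+\dots+X_{a,t}$.

\begin{lemma}[Monotone posteriors]\label{lem:post}
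Run any algorithm on a reservoir, and condition on its coins and its transcript so far. The arms, with their means and tapes, remain independent. If arm $a$ has been pulled $t$ times and has score $s$, then the law of its mean and unread tape depends only on $(t,s)$. Under this law, the mean and each later score $S_a(t')$ are stochastically nondecreasing in $s$.
\end{lemma}

\begin{proof}
Given the coins, the likelihood of the transcript is a product over arms. The posterior is therefore a product, and the factor of arm $a$ is proportional to $e^{\theta s-t\psi(\theta)}\rho(d\theta)$. (We ignore the null set of scores for which this is not integrable.) For $s'>s$, the ratio of the two posteriors is proportional to $e^{\theta(s'-s)}$, which increases with $\theta$. So $\theta$, and hence the mean, is stochastically nondecreasing in $s$. By the same ratio argument, a reward is stochastically nondecreasing in $\theta$. Finally, $S_a(t')$ is $s$ plus a sum of rewards that are independent given $\theta$.
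\end{proof}

Fix a threshold $z$, and let $\varphi_t(s)$ be the posterior probability that an arm with score $s$ at depth $t$ has mean at least $z$. By the lemma, $\varphi_t$ is nondecreasing. Moreover, if $A$ always pulls its output arm exactly $t$ times, then
\begin{equation}\label{eq:score}
 1-\err_A(\rho,z)=\E\,\varphi_t\bigl(S_{\out}(t)\bigr).
\end{equation}

\subsection{The halving algorithm}

\begin{definition}[Halving schemes]\label{def:sh}
Let $K=2^L$ and $0\le r<L$. An \emph{$r$-scheme} starts with the box $B_0=\{1,\dots,K\}$ and runs rounds $i=0,\dots,r$. In round $i$ it brings every arm of $B_i$ to depth $2^i$. Then, using only what it has read,
\begin{itemize}
\item if $i<r$, it chooses a box $B_{i+1}\subseteq B_i$ of size $K/2^{i+1}$;
\item if $i=r$, it outputs an arm of $B_r$.
\end{itemize}
The \emph{greedy} $r$-scheme $G_r$ always chooses the arms with the highest scores $S_a(2^i)$, breaking ties by age. \emph{Successive Halving} is $\SH_K:=G_{L-1}$.
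\end{definition}

Round $0$ costs $K$ pulls and every later round costs $K/2$. Thus $\SH_K$ makes $K(L+1)/2$ pulls. Scores are cumulative: rewards from earlier rounds are kept.

\begin{remark}[Unknown budget]
Run $\SH_2,\SH_4,\SH_8,\dots$ on fresh arms, and always recommend the output of the last completed run. The runs up to $\SH_K$ cost at most $K(\log K+1)$ pulls. So a single anytime algorithm has our guarantees for all $T$, at twice the stated budget.
\end{remark}

\section{Reduction to oldest-first algorithms}\label{sec:normal}

Fix a reservoir, a depth $D\ge1$ and a target $y\in\mathbb R$. An algorithm scores a \emph{hit} when it brings some arm $a$ to depth $D$ and $S_a(D)\ge y$.

A \emph{rule} is a stopping time $\tau\in\{1,\dots,D\}$ of a single tape. We write $\tau_a$ for its value on tape $a$. Under the rule, arm $a$ \emph{hits} if $\tau_a=D$ and $S_a(D)\ge y$, and \emph{misses} otherwise. The next lemma says that it suffices to apply one rule to the arms in order of age, provided that the last arm is allowed to finish.

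\begin{lemma}[Normal form]\label{lem:normal}
Let $0<q<1$. Suppose that some algorithm makes at most $t$ pulls, at most $D$ of them on any one arm, and fails to score a hit with probability less than $q$. Then there is a rule such that
\[
 \Pr[\text{arms $1,\dots,J$ all miss}]\le q,
 \qquad\text{where } J:=\min\{j:\tau_1+\dots+\tau_j\ge t\}.
\]
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $e^{-\lambda t}=q$. Define $v(h)\in[0,1]$ for tape prefixes $h$ by backward induction on their length. If $h$ has length $D$, let $v(h)=0$ when its sum is at least $y$, and $v(h)=1$ otherwise. For shorter $h$, let
\[
 v(h):=\min\bigl\{1,\ e^\lambda\,\E[v(hX)\mid h]\bigr\},
\]
where $X$ is the next entry of the tape. Let $h_\ell$ denote the first $\ell$ entries of a random tape, and put $\kappa:=e^\lambda\,\E\,v(h_1)$.

We claim that $\kappa<1$. Otherwise $v$ equals $1$ on the empty prefix. Run the given algorithm, letting it idle if it stops early, and set
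\[
 Z_k:=e^{\lambda k}\prod_a v(\text{the prefix of tape $a$ read in the first $k$ steps}).
\]
Untouched arms contribute the factor $1$, so $Z_0=1$. A step changes at most one factor of the product. The tapes are independent and $e^\lambda\E[v(hX)\mid h]\ge v(h)$, so $Z_k$ is a submartingale. After a hit the product is zero. Hence
\[
 1\le\E Z_t\le e^{\lambda t}\Pr[\text{no hit}]<1,
\]
a contradiction.

Now let $\tau$ be the first $\ell\ge1$ for which $\ell=D$ or $v(h_\ell)=1$. The process $e^{\lambda(\ell\wedge\tau)}v(h_{\ell\wedge\tau})$, $\ell\ge1$, is a martingale, and $v(h_\tau)$ is the indicator of a miss. Therefore $\E\bigl[e^{\lambda\tau}\one[\text{miss}]\bigr]=\kappa<1$. It follows that
\[
 Y_j:=\prod_{a\le j}e^{\lambda\tau_a}\one[\text{$a$ misses}]
\]
is a supermartingale with $Y_0=1$. Since $J\le t$ is a bounded stopping time,
\[
 1\ge\E Y_J\ge e^{\lambda t}\Pr[\text{arms $1,\dots,J$ all miss}].\qedhere
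\]
\end{proof}

\section{The coupling argument}\label{sec:coupling}

We first run a rule inside a halving scheme on the same stream. We then compare that scheme with the greedy one.

\subsection{Boxes}

Let $\tau\in\{1,\dots,2^r\}$ be a stopping time of a tape. Its \emph{oldest-first boxes} are defined as follows. The box $B_{i+1}$ consists of the $K/2^{i+1}$ oldest arms $a\in B_i$ with $\tau_a>2^i$. If there are too few of these, it is padded with the oldest remaining arms of $B_i$. An $r$-scheme can make these choices, because the event $\tau_a>2^i$ is decided at depth $2^i$.

\begin{lemma}[Coverage]\label{lem:box}
Fix a stream and an integer $J\le K$, and suppose that
\[
 \#\{a\le J:\tau_a>2^i\}\le K/2^{i+1}\qquad\text{for all }0\le i<r .
\]
Then every arm $a\le J$ with $\tau_a=2^r$ lies in $B_r$.
\end{lemma}

\begin{proof}
All arms $a\le J$ lie in $B_0$. Inductively, the arms $a\le J$ with $\tau_a>2^i$ lie in $B_i$. They are the oldest arms with $\tau_a>2^i$, and they fit in the next box. So they all lie in $B_{i+1}$.
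\end{proof}

\subsection{The domination lemma}

\begin{lemma}[Domination]\label{lem:dom}
Fix a reservoir and $0\le r<L$.
\begin{enumerate}
\item[(a)] For every bounded nondecreasing $\varphi$, the greedy scheme $G_r$ maximizes $\E\,\varphi(S_{\out}(2^r))$ among all $r$-schemes.
\item[(b)] For every $r$-scheme $Q$ and every $z$, we have $\err_{\SH_K}(\rho,z)\le\err_Q(\rho,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We define a function $V_i$ of the $K/2^i$ scores seen in round $i$. Let $V_r(s):=\varphi(\max_a s_a)$. For $i<r$ and a vector $u$ of $K/2^{i+1}$ scores, let $W_i(u):=\E\,V_{i+1}(u')$. Here the coordinates $u'_a$ are independent, and $u'_a$ has the law of $S_a(2^{i+1})$ given $S_a(2^i)=u_a$. Let $V_i(s)$ be the maximum of $W_i(u)$ over the subvectors $u$ of $s$ of half its length.

If $V_{i+1}$ is symmetric and nondecreasing in each coordinate, then so is $W_i$, by Lemma~\ref{lem:post}. Hence so is $V_i$, and the maximum defining $V_i$ is attained by the highest scores. By backward induction and Lemma~\ref{lem:post}, the conditional expected payoff of any scheme, given what it has read through round $i$, is at most $V_i$ of its current scores. For $G_r$, equality holds. All schemes have the same scores in round $0$, which proves (a).

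(b) Extend $Q$ to an $(L-1)$-scheme that keeps the output of $Q$ in all later boxes and outputs it at the end. Apply (a) with $\varphi=\varphi_{K/2}$, and use \eqref{eq:score}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D:=K/4=2^r$, so that $D\ge T$, and put $t:=2D$. Extend $A$ so that, after choosing its output, it brings that arm to depth $D$. The extended algorithm makes at most $t$ pulls, and at most $D$ on any arm. Let $S^A$ and $S^G$ be the scores at depth $D$ of the outputs of $A$ and $G_r$. We show that
\begin{equation}\label{eq:dom}
 \Pr[S^G<y]\le\Pr[S^A<y]\qquad\text{for every }y .
\end{equation}

Fix $y$. We may assume that the right side is less than $1$. Take any $q$ with $\Pr[S^A<y]<q<1$, and let $\tau$ and $J$ be given by Lemma~\ref{lem:normal}. We have $J\le t\le K$ and $\tau_1+\dots+\tau_{J-1}<t$. So for each $i<r$, fewer than $t/2^i$ of the arms before $J$ have $\tau_a>2^i$. As $t/2^i$ is an integer, counting arm $J$ as well gives at most $t/2^i=K/2^{i+1}$ arms. Thus Lemma~\ref{lem:box} applies on every stream.

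Consider the $r$-scheme that uses the oldest-first boxes of $\tau$ and outputs the highest score in $B_r$. If one of the arms $1,\dots,J$ hits, then that arm lies in $B_r$, and the output has score at least $y$. This has probability at least $1-q$. Lemma~\ref{lem:dom}(a), with $\varphi(s)=\one[s\ge y]$, gives $\Pr[S^G<y]\le q$. Letting $q$ decrease to $\Pr[S^A<y]$ proves \eqref{eq:dom}. The rule varies with $y$ and $q$, but $G_r$ does not.

Since $\varphi_D$ is nondecreasing, \eqref{eq:score} and \eqref{eq:dom} give $\err_{G_r}(\rho,z)\le\err_A(\rho,z)$. Lemma~\ref{lem:dom}(b) transfers this bound to $\SH_K$. The least admissible $K$ is below $8T$, and then $K(\log K+1)/2\le4T(\log T+4)$.
\end{proof}

\section{Finitely many arms}\label{sec:finite}

From now on the rewards are Gaussian with variance $1$. Let $\cT$ be the set of powers of two in $[1,T]$. We will use the bound
\begin{equation}\label{eq:scales}
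 \sum_{t\in\{1,2,4,\dots\}}\frac{(u\wedge t)^2}{t}
 =\sum_{t\le u}t+\sum_{t>u}\frac{u^2}t\le4u\qquad(u\ge0).
\end{equation}

\subsection{Swapping two arms}

The usual bound through relative entropy charges the same early pulls at every scale, and would lose a logarithm. We use second moments of the numbers of pulls, which add up over scales by \eqref{eq:scales}.

\begin{lemma}[Comparison]\label{lem:compare}
Consider two assignments of means that agree outside a set $Q$ of at most two arms and differ by $\pm\Delta$ on each arm of $Q$. Let $t\ge1$ be an integer with $\Delta^2t\le1/100$. Run an algorithm with a finite budget until it ends or some arm of $Q$ has been pulled $t$ times. Let $u$ be the number of pulls made on $Q$, and let $\E,\E'$ denote expectation under the two assignments. Every function $f$ of the stopped run with $0\le f\le t^2$ satisfies
\[
 \E'f\le3\,\E f+\tfrac1{16}\E'u^2 .
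\]
\end{lemma}

\begin{proof}
The log-likelihood ratio of the second assignment to the first is $\Lambda=\Delta M+\Delta^2u/2$. Under the second assignment, $M$ is the signed sum of the $u$ standard normal noise terms seen on $Q$. Since $u\le2t$, the event $\Lambda>1$ implies $\Delta M>1/2$. Therefore
\[
 \E'f\le e\,\E f+t^2\,{\Pr}'[\Lambda>1]\le3\,\E f+16\Delta^4t^2\,\E'M^4 .
\]
Along the run, $M^4-6uM^2+3u^2$ is a martingale that starts at zero. Thus
\[
 \E'M^4\le6\,\E'[uM^2]\le6\,(\E'u^2)^{1/2}(\E'M^4)^{1/2},
\]
so $\E'M^4\le36\,\E'u^2$. Finally, $16\cdot36/100^2<1/16$.
\end{proof}

Fix a finite instance $\mu$ and a competitor $A$ with budget $T$. We regard the random ordering as part of $A$. Then arm $j$ has mean $\mu_j$, and $A$ treats all arms symmetrically. Extend $A$ so that it pulls its output $T$ more times. Let $N_j$ be the number of pulls of arm $j$ in the extended run, so that $\sum_jN_j\le2T$. Let $h_j$ be the probability that $A$ outputs $j$.

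\begin{lemma}[Swapping]\label{lem:swap}
For all arms $i,j$ we have $h_j\le2\,\E N_i$. Moreover, if $t\in\cT$ and $(\mu_i-\mu_j)^2t\le1/100$, then
\[
 h_j\le5\,\E(N_i\wedge t)^2/t^2 .
\]
\end{lemma}

\begin{proof}
An output arm has at least $T\ge t$ pulls, so both claims hold for $i=j$. Let $i\ne j$, and let primes refer to the assignment with $\mu_i$ and $\mu_j$ exchanged.

The probability that $j$ is the first of the two arms to be pulled does not depend on their means. By symmetry it equals the probability that $i$ is first. If $j$ is pulled at all, then either $j$ is first or $i$ is pulled. Hence $h_j\le2\Pr[N_i\ge1]\le2\,\E N_i$.

For the second claim, stop the extended run as in Lemma~\ref{lem:compare}, with $Q=\{i,j\}$. Let $u_i,u_j$ be the numbers of pulls of the two arms at that time. Symmetry gives $\E'u_i^2=\E u_j^2$ and $\E'u_j^2=\E u_i^2$. Taking $f=u_i^2$ and using $u^2\le2u_i^2+2u_j^2$, we obtain
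\[
 \E u_j^2\le3\,\E u_i^2+\tfrac18\bigl(\E u_i^2+\E u_j^2\bigr),
\]
and so $\E u_j^2\le4\,\E u_i^2$. If $j$ is output, then $u_i=t$ or $u_j=t$. Thus
\[
 h_jt^2\le\E u_i^2+\E u_j^2\le5\,\E(N_i\wedge t)^2.\qedhere
\]
\end{proof}

\subsection{The level of a competitor}

\begin{lemma}[Level]\label{lem:level}
For every $\varepsilon\in(0,1)$ there is a mean $x\in\{\mu_1,\dots,\mu_n\}$ such that $H_T(x)\le9000\,T/\varepsilon$, and $A$ outputs a mean above $x$ with probability at most $\varepsilon$.
\end{lemma}

\begin{proof}
Let $x_0$ be the smallest mean with $\Pr[\mu_{\out}>x_0]\le\varepsilon$. Then $\Pr[\mu_{\out}\ge x_0]>\varepsilon$. Let $h^*:=\max\{h_j:\mu_j\ge x_0\}$. For $0<w<h^*$ define
\[
 I_w:=\{j:\mu_j\ge x_0,\ h_j>w\},\qquad x_w:=\min_{j\in I_w}\mu_j,
\]
and, for each arm $i$,
\[
 c_i(w):=1+\sum_{t\in\cT}t\cdot\one\bigl[(x_w-\mu_i)^2t\le1/100\bigr].
\]
We have $\int_0^{h^*}|I_w|\,dw=\Pr[\mu_{\out}\ge x_0]>\varepsilon$.

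If the indicator for $(i,t)$ equals $1$ at $w$, apply Lemma~\ref{lem:swap} to an arm $j\in I_w$ of mean $x_w$. This gives $w<5\,\E(N_i\wedge t)^2/t^2$. The same lemma gives $h^*\le2\,\E N_i$. By \eqref{eq:scales},
\[
 \int_0^{h^*}\sum_ic_i(w)\,dw
 \le\sum_i\Bigl(2\,\E N_i+5\sum_{t\in\cT}\frac{\E(N_i\wedge t)^2}{t}\Bigr)
 \le22\sum_i\E N_i\le44\,T .
\]
Hence some $w$ satisfies $\sum_ic_i(w)\le44\,T|I_w|/\varepsilon$. Take $x:=x_w$. Then $x\ge x_0$, which gives the probability bound, and $F(x)\ge|I_w|$.

Suppose $\Delta:=x-\mu_i>0$. If $\Delta^{-2}\ge100$, then some $t\in\cT$ with $\Delta^2t\le1/100$ is at least $\min\{T,\Delta^{-2}\}/200$. If $\Delta^{-2}<100$, we use $c_i(w)\ge1$. In both cases $1+\min\{T,\Delta^{-2}\}\le200\,c_i(w)$. Each of the $F(x)$ other arms contributes $1+T$ to the sum that defines $H_T(x)$. Therefore $H_T(x)\le2T+8800\,T/\varepsilon\le9000\,T/\varepsilon$.
\end{proof}

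\subsection{Reaching a level}

Because $\SH_K$ samples with replacement, it behaves exactly as on the reservoir that picks $j\in\{1,\dots,n\}$ uniformly and assigns the mean $\mu_j$. We call $j$ the \emph{type} of such an arm. Lemmas~\ref{lem:box} and~\ref{lem:dom} apply to this reservoir.

\begin{lemma}[Reaching]\label{lem:reach}
There is an absolute constant $C_0$ with the following property. Let $x$ be a mean with $H_T(x)\le RT$, let $0<\eta\le1/\sqrt T$, and let $0<\delta\le1/4$. If $K\ge C_0R\eta^{-2}\ln^2(R/\delta)$, then for every $z$,
\[
 \err_{\SH_K}(\mu,z)\le\delta+\frac{\#\{j:x-\eta\le\mu_j<z\}}{F(x-\eta)} .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dom}(b), it suffices to find one scheme with this guarantee. Write $F:=F(x)$ and $\Delta_j:=(x-\mu_j)_+$. The hypothesis implies $R\ge1$ and $n/F\le RT$. For $t\in\cT$ put
\[
 g_t:=\sum_j\min\{1,(\Delta_j^2t)^{-2}\},\qquad
 \Gamma:=\sum_{t\in\cT}t\,g_t,\qquad
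 b_t:=\Bigl(\frac{12\,\Gamma}{t\,g_t}\Bigr)^{1/4}.
\]
By \eqref{eq:scales} and $\sum_{t\in\cT}t\le2T$, we have $\Gamma\le4\sum_j\min\{T,\Delta_j^{-2}\}\le4RTF$. Let $D$ be the least power of two that is at least $8\eta^{-2}\ln(2^{14}R/\delta)$. Then $D\ge T$.

\emph{The rule.} At each depth $t\in\cT$, discard the arm if its score is below $tx-b_t\sqrt t$. An arm that passes all these checks is brought to depth $2D$. It is \emph{accepted} if its last $D$ rewards have average at least $x-\eta/2$. Let $\tau$ be the number of pulls used, and let $p_j$ be the probability that an arm of type $j$ is accepted. Raising all rewards preserves acceptance, so $p_j$ is a nondecreasing function of $\mu_j$.

\emph{Acceptance probabilities.} A standard normal variable exceeds $b>0$ with probability at most $3/b^4$. So an arm of mean at least $x$ is discarded with probability at most $\sum_t3/b_t^4=1/4$. It fails the final test with probability at most $e^{-D\eta^2/8}\le1/4$. Hence $\sum_jp_j\ge F/2$.

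An arm of type $j$ passes the check at depth $t$ with probability at most
\[
 16\,b_t^4\min\{1,(\Delta_j^2t)^{-2}\}.
\]
Indeed, $b_t^4\ge12$, so this quantity is at least $1$ when $\Delta_j\sqrt t\le2b_t$. Otherwise, passing requires a standard normal variable to exceed $\Delta_j\sqrt t/2$, which has probability at most $48(\Delta_j^2t)^{-2}$. Summing over $j$,
\begin{equation}\label{eq:alive}
 \sum_j\Pr[\tau>t\mid\text{type }j]\le16\,b_t^4g_t\le768\,RTF/t\qquad(t\in\cT).
\end{equation}
The largest $t\in\cT$ exceeds $T/2$, and the final test uses fresh rewards. Therefore
\[
 \sum_{j:\,\mu_j<x-\eta}p_j\le1536\,RF\,e^{-D\eta^2/8}\le\delta F/8 .
\]
The first accepted arm of the infinite stream has type $j$ with probability proportional to $p_j$. Its mean is thus below $x-\eta$ with probability at most $\delta/4$. Conditioned on its mean being at least $x-\eta$, monotonicity of $p_j$ shows that the mean is below $z$ with probability at most the fraction in the statement.

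\emph{Fitting in the boxes.} Let $\ell:=\ln(4/\delta)$ and $J:=\lceil2\ell n/F\rceil\le3\ell n/F$. For large $C_0$ we have $K\ge2^{16}\ell RD$. In particular, $K\ge J$ and $K\ge4D$. Use the $r$-scheme with $2^r=2D$ and the oldest-first boxes of $\tau$. It outputs the oldest accepted arm of $B_r$ if there is one, and any arm of $B_r$ otherwise.

None of the first $J$ arms is accepted with probability at most $(1-F/(2n))^J\le\delta/4$. For a power of two $d\le D$, the number of arms $a\le J$ with $\tau_a>d$ is binomial. Apply \eqref{eq:alive} at the largest $t\in\cT$ with $t\le d$. Since $T/t\le2D/d$, this binomial has mean at most $4608\,\ell RD/d$. The capacity $k=K/(2d)$ is at least six times this mean, so by the Chernoff bound it is exceeded with probability at most $2^{-k}$. The capacities are distinct integers, each at least $2^{15}\ell$, so these probabilities sum to at most $\delta/4$.

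By Lemma~\ref{lem:box}, the scheme outputs the first accepted arm of the stream except with probability $\delta/2$. Adding the error terms proves the lemma.
\end{proof}

\subsection{Proof of the finite theorem}

It remains to handle thresholds just below the level $x$. There, the competitor cannot tell the nearby arms apart.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We prove the bound $(1+5\varepsilon)\err_A(\mu,z)+5\delta$ for $\varepsilon,\delta\le1/4$; dividing both parameters by $5$ gives the theorem. Take $x$ from Lemma~\ref{lem:level}, and put
\[
 R:=9000/\varepsilon,\qquad \eta:=\frac{\varepsilon}{3\sqrt{T\ln(1/\delta)}} .
\]
For large $C$, Lemma~\ref{lem:reach} applies. If $z\le x-\eta$, it gives $\err_{\SH_K}(\mu,z)\le\delta$. If $z>x$, then $\err_A(\mu,z)\ge1-\varepsilon$, and the claimed bound is at least $1$.

Now let $x-\eta<z\le x$. Let $W:=\{j:x-\eta\le\mu_j\le x\}$, and let $\beta$ be the fraction of arms in $W$ with $\mu_j<z$. Lemma~\ref{lem:reach} gives $\err_{\SH_K}(\mu,z)\le\delta+\beta$.

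Let $P$ be the law of the unextended run of $A$. Let $P_0$ be its law when all arms of $W$ are given mean $x$. Under either law, its log-likelihood ratio against the other has the form $M+V/2$. Here $M$ is the final value of a martingale with Gaussian increments, whose conditional variances sum to $V\le\eta^2T\le\varepsilon$. The ratio exceeds $\varepsilon$ only if $M>\varepsilon/2$, which has probability at most $e^{-\varepsilon^2/(8\eta^2T)}\le\delta$. So every event $E$ satisfies
\[
 P(E)\le e^\varepsilon P_0(E)+\delta\qquad\text{and}\qquad P_0(E)\le e^\varepsilon P(E)+\delta .
\]
Let $\mu_{\out}$ always denote the original mean of the output arm. Under $P_0$, all arms of $W$ are equally likely to be output. Hence $P_0[\mu_{\out}<z]\ge\beta\,P_0[\mu_{\out}\le x]$, and
\[
 \beta(1-\varepsilon)\le\beta\,P[\mu_{\out}\le x]
 \le e^\varepsilon P_0[\mu_{\out}<z]+\delta
 \le e^{2\varepsilon}\err_A(\mu,z)+(1+e^\varepsilon)\delta .
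\]
For $\varepsilon\le1/4$ this yields $\beta\le(1+5\varepsilon)\err_A(\mu,z)+4\delta$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
Lemma~\ref{lem:level} with $\varepsilon=1/10$ shows that $x_T$ exists and gives the first claim. For the second, apply Lemma~\ref{lem:reach} with $x=x_T$, $R=10^5$, $\eta=1/\sqrt T$, $\delta=1/10$ and $z=x_T-\eta$.
\end{proof}

\section{The logarithmic factor is necessary}\label{sec:lower}

We use one reservoir per scale. Each can be solved with $T$ pulls, but an algorithm that does not know the scale must neglect one of them.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C_1$ be a large power of two. For each power of two $t\le T^{1/4}$, define a reservoir $\rho_t$ as follows. An arm is \emph{marked} with probability $\alpha:=C_1t/T$. Marked arms have mean $\Delta:=1/(10\sqrt t)$, and the others have mean $0$. All $o(1)$ terms below are as $T\to\infty$, uniformly in $t$.

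\emph{The competitor.} Pull an arm in batches of $16/\Delta^2=1600\,t$. Start a counter at $1$. Add $1$ when a batch average exceeds $\Delta/2$, and subtract $1$ otherwise. Move to a fresh arm when the counter reaches $0$, and output the arm when it reaches $m:=1+\lceil\log_3(100/\alpha)\rceil$.

Each step goes in the correct direction with probability at least $3/4$. By the gambler's ruin bounds, a marked arm is output with probability at least $2/3$ and uses at most $2m$ batches in expectation. An unmarked arm is output with probability at most $3^{1-m}\le\alpha/100$ and uses at most $2$ batches in expectation. So the final output is unmarked with probability at most $0.015$. By Wald's identity, the expected number of pulls is at most
\[
 \frac3{2\alpha}\cdot1600\,t\,(2+2\alpha m)=O(t/\alpha)=O(T/C_1).
\]
For large $C_1$, stopping after $T$ pulls leaves a success probability of at least $0.95$.

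\emph{One scale.} Let $B:=\lfloor cT\log T\rfloor$, which is at least $T$ for large $T$. Extend $U$ so that it pulls its output $T$ more times. It then makes at most $2B$ pulls, and we may assume that it uses only arms $1,\dots,2B$. Let $N_a$ be the number of pulls of arm $a$. Let $\E_0$ denote expectation when all means are $0$.

If $U$ succeeds on $\rho_t$, then some marked arm is pulled at least $t$ times. The probability of the latter event does not change if marked arms revert to mean $0$ after their first $t$ rewards. We work in this truncated model. Let $L_a$ be the likelihood ratio of mean $\Delta$ to mean $0$ on the first $t$ entries of tape $a$. Given all the tapes and the coins of $U$, arm $a$ is marked with probability $\alpha L_a/(1-\alpha+\alpha L_a)\le2\alpha L_a$. So the success probability is at most the expectation, in the truncated model, of
\[
 \min\Bigl\{1,\ 2\alpha\sum_aL_a\one[N_a\ge t]\Bigr\}.
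\]

In the truncated model, the first $2B$ tapes have density $\prod_a(1-\alpha+\alpha L_a)$ with respect to the all-zero model. The $\chi^2$-divergence between the two models is
\[
 \bigl(1+\alpha^2(e^{\Delta^2t}-1)\bigr)^{2B}-1=o(1),
\]
because $\alpha^2B=O(T^{-1/2}\log T)$. We may therefore take the expectation under $\E_0$, at an additive cost of $o(1)$.

Now $\E_0\bigl[L_a\one[N_a\ge t]\bigr]$ is the probability that $N_a\ge t$ when arm $a$ alone has mean $\Delta$. Write $\E'$ for expectation under that assignment. Lemma~\ref{lem:compare}, with $Q=\{a\}$ and $f=u^2$, gives $\E'(N_a\wedge t)^2\le4\,\E_0(N_a\wedge t)^2$. By Markov's inequality,
\begin{equation}\label{eq:onescale}
 \Pr[\text{$U$ succeeds on $\rho_t$}]\le o(1)+\frac{8C_1}{T}\sum_a\frac{\E_0(N_a\wedge t)^2}{t}.
\end{equation}

\emph{Averaging over scales.} By \eqref{eq:scales}, the sums in \eqref{eq:onescale} add up over $t$ to at most $4\sum_a\E_0N_a\le8B$. There are at least $(\log T)/4$ values of $t$. For one of them, the success probability is at most $o(1)+256\,C_1c$. This is at most $0.05$ if $c$ is small enough and $T$ is large.

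\emph{Finite instances.} Take $n=T^3$ arms, exactly $\alpha n$ of them marked. An algorithm for $n$ arms can be run on $\rho_t$ by assigning a fresh arm to each new label that it uses. Each algorithm above uses at most $2B$ arms. Drawing that many arms with or without replacement differs by at most $(2B)^2/n=o(1)$ in total variation. Both estimates therefore carry over with an additive loss of $o(1)$.
\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph{Exact domination on finite instances.}
Theorem~\ref{thm:finite} falls short of Definition~\ref{def:io} by the terms $\varepsilon$ and $\delta$, and we have proved it only for Gaussian rewards. Some loss is unavoidable when arms are drawn with replacement, since the only good arm may never be drawn. Does halving without replacement, with boxes of size $\min\{n,CT/2^i\}$, dominate every competitor exactly?

\paragraph{Beyond exponential families.}
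The proof of Theorem~\ref{thm:main} uses the reward family only through Lemma~\ref{lem:post}. Learning curves in hyperparameter search satisfy such monotonicity at best approximately. It would be useful to know how the guarantee degrades in that case.

\section*{AI Disclosure}
This paper was written by an AI system (Claude). The proofs have not been refereed or machine-checked. The descriptions of earlier work are partly from memory, and no proof depends on them.

\end{document}
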